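\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\FOt}{\mathrm{FO}^2}
\newcommand{\NExp}{\textnormal{\textsc{NExpTime}}}
\newcommand{\ExpSp}{\textnormal{\textsc{ExpSpace}}}
\newcommand{\strA}{\mathfrak{A}}
\newcommand{\strF}{\mathfrak{F}}
\newcommand{\strM}{\mathfrak{M}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Two Variables in the Plane: Long Arrows and a Zigzag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bednarczyk, Kojelis and Szyma\'nski recently determined the complexity of
finite satisfiability for two-variable logic over two-dimensional structures.
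The problem is \NExp-complete for one linear order and the successor of
another. It is \ExpSp-complete for two linear orders, with or without one of
their successors. We give simpler, self-contained proofs of these results at
full strength: the upper bounds allow constants and predicates of any arity,
and the \ExpSp\ lower bound uses only unary auxiliary predicates.
Both upper bounds start from one extremal choice, a model whose elements are
as far from their witnesses as possible. A one-paragraph exchange argument
shows that such a model uses few witnesses. Then one application of the
pigeonhole principle gives \NExp, and an algorithm with three moves gives
\ExpSp. For the lower bound, we draw the run of a deterministic machine as a
zigzag in the plane and describe it by five axioms.
\end{abstract}

\section{Introduction}

\head{Two-variable logic.}
Finite satisfiability of the two-variable fragment $\FOt$ of first-order logic
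is \NExp-complete~\cite{Furer,GKV}. Linear orders and their successor
relations cannot be axiomatised in $\FOt$, so they are added as
\emph{distinguished} symbols $\preceq_i$ and $S_i$ with a fixed meaning. We
write $\FOt[O]$ for the logic with the set $O$ of distinguished symbols, and
call all other symbols \emph{auxiliary}.

\head{Orders in the plane.}
Otto showed that one linear order does not raise the complexity~\cite{Otto}.
For two linear orders and one successor, Schwentick and Zeume obtained an
\ExpSp\ algorithm when the auxiliary symbols are unary~\cite{SZ}. Zeume and
Harwath allowed binary ones, in nondeterministic doubly exponential
time~\cite{ZH}. Bednarczyk, Kojelis and Szyma\'nski closed the remaining gaps
with the following classification.

\begin{theorem}[{\cite[Thms.~3.1, 5.1 and~6.1]{BKS}}]\label{thm:main}
Finite satisfiability is
\begin{enumerate}\itemsep0em
\item[(a)] \NExp-complete for $\FOt[\{\preceq_1,S_2\}]$, with constants and
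  auxiliary predicates of any arity;
\item[(b)] \ExpSp-hard for $\FOt[\{\preceq_1,\preceq_2\}]$, even if all
  auxiliary symbols are unary predicates;
\item[(c)] in \ExpSp\ for $\FOt[\{\preceq_1,S_1,\preceq_2\}]$, with constants
  and auxiliary predicates of any arity.
\end{enumerate}
\end{theorem}

\head{Our results.}
We give a new proof of all three parts, which uses no lemma of~\cite{BKS}.
Its only external ingredients are Scott's normal form, Savitch's theorem and
the \NExp-hardness of plain $\FOt$. We know of no earlier proof other than
that of~\cite{BKS}, with which Table~\ref{tab} compares ours. Three ideas
account for the savings.
\begin{enumerate}\itemsep0em
\item \emph{Choose the model instead of repairing it.} If the total horizontal
  distance from elements to their witnesses is maximal, then few witnesses are
  used, both globally and across every horizontal line. We never have to check
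  that one repair preserves another.
\item \emph{Let the first order move.} In part~(a), the first order may
  obstruct a cut in the successor path. We slide the obstructing elements past
  each other instead of searching for a better cut.
\item \emph{Draw a path instead of a tree.} Two linear orders can single out
  the pairs of consecutive rows of an arbitrarily long table, so part~(b)
  needs no alternation.
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab}
\smallskip
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X
  >{\raggedright\arraybackslash}X@{}}
\toprule
Task & In \cite{BKS} & Here\\
\midrule
Few witnesses & two rewiring constructions, one of them iterated over all lines
  & one exchange (Lemma~\ref{lem:taut})\\
Part (a) & a case analysis of ladders of successor edges
  & pigeonhole and a slide (Lemma~\ref{lem:small})\\
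Part (b) & alternating machines, configuration trees, Kiero\'nski's encoding,
  tree homomorphisms & deterministic machines and five axioms\\
Part (c) & annotated processing lines, three local conditions, four gluing
  rules & a structure with a cursor, three moves, one invariant\\
\bottomrule
\end{tabularx}
\end{table}

\head{Earlier techniques.}
Copying $2$-types to redirect witnesses goes back to Gr\"adel, Kolaitis and
Vardi~\cite{GKV}. Redirecting them to the first and last elements of each
$1$-type, and closing these under witnesses, appears in~\cite{Otto,ZH,BG,BKS};
see~\cite{JMW} for a version with many successors and no order. We keep this
step, but use it once, to contradict maximality. Cutting between successor
edges of equal type follows~\cite{BKS} and the argument for words
in~\cite{EVW}. The plane sweep is due to Schwentick and Zeume~\cite{SZ}.
Storing a substructure during the sweep comes from~\cite{ZH,BKS}, and
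Toru\'nczyk and Zeume keep the extremal elements of each type in
registers~\cite{TZ}. Our moves imitate the introduce and forget steps of path
decompositions.

Tables of exponential width underlie the lower bound of~\cite{SZ}, where one of
the orders is a preorder. The transitive relation that we use is the one used
in~\cite{BKS}. Reversing a transitive relation between consecutive
configurations is, as we recall it, the device behind Kiero\'nski's lower bound
for transitive guards~\cite{Kie}. Our drawing is a thickened version of the
classical representation of a path as a permutation graph.

\head{Organisation.}
After the preliminaries, Section~\ref{sec:taut} proves the lemma shared by the
upper bounds. Sections~\ref{sec:nexp}, \ref{sec:lower} and~\ref{sec:upper}
prove parts (a), (b) and~(c), and can be read independently of each other.

\section{Preliminaries}

\head{Ordered structures.}
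Structures $\strA,\strF,\strM$ have finite non-empty domains $A,F,M$, and
substructures are induced. A structure is \emph{ordered} if each distinguished
$\preceq_i$ is a linear order and each distinguished $S_i$ is the successor
relation of a linear order, which must be $\preceq_i$ if that symbol is
present. We call this order $\preceq_i$ even when it is not in the signature.
\emph{Models} are always finite and ordered. We say that $a$ is \emph{left} of
$b$ if $a\prec_1 b$, and \emph{below} $b$ if $a\prec_2 b$; the words
\emph{right} and \emph{above} are strict as well. Distinct elements are
\emph{close} if an $S_2$-edge joins them, and \emph{remote} otherwise. In a
model, at most two elements are close to any given one.

\head{Scott normal form.}
A sentence is in \emph{normal form} if it has no constants, its predicates are
unary or binary, and it has the shape
\[
 \varphi\;=\;\forall x\forall y\,\chi\;\land\;
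 \bigwedge_{i=1}^{m}\forall x\exists y\,(x\neq y\land\chi_i),
\]
with $m\geq1$ and $\chi,\chi_1,\dots,\chi_m$ quantifier-free.

\begin{fact}[cf.~\cite{GKV} and {\cite[Ch.~3]{PH}}]\label{fact:scott}
In nondeterministic polynomial time, an $\FOt[O]$-sentence $\psi$ can be turned
into an $\FOt[O]$-sentence in normal form, so that $\psi$ has a model with at
least two elements if and only if some output has a model.
\end{fact}

We recall the standard steps, none of which alters the domain or the
distinguished relations. Guess which constants are equal, merge those, and
assert that the others differ. Replace each auxiliary atom by a fresh predicate
applied to its at most two variables. Whenever two such atoms become identical
under substitutions of variables or constants for their variables, assert that
the corresponding instances of their replacements are equivalent. These axioms
let us recover the old predicates, since an atom only speaks of tuples with at
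most two elements not named by constants. Next, guess the values of nullary
predicates and simulate each constant by a unary predicate true of exactly one
element. Name the quantified subformulae by fresh unary predicates, innermost
first. Finally, rewrite $\forall x\exists y\,\theta(x,y)$ as
$\forall x\exists y\,(x\neq y\land(\theta(x,y)\lor\theta(x,x)))$.

One-element models can be guessed and checked directly. For the upper bounds we
therefore fix a sentence $\varphi$ in normal form.

\head{Types.}
The \emph{$1$-type} of an element $a$ is the set of literals in $x$ that it
satisfies. The \emph{$2$-type} $\tp(a,b)$ of distinct elements is the set of
literals in $x,y$ that they satisfy; it includes their $1$-types. The numbers
$N_1$ and $N_2$ of $1$-types and $2$-types over the signature of $\varphi$ are
$2^{O(|\varphi|)}$. To \emph{give} a $2$-type to $(a,b)$ is to redefine the
atoms between $a$ and $b$, in both directions, as that type prescribes. We only
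give types that \emph{fit}, that is, agree with the $1$-types of $a,b$ and with
the intended distinguished relations. Moreover, we only copy types from
structures satisfying $\forall x\forall y\,\chi$, so this conjunct is always
preserved.

\section{Long Arrows: A Model with Few Witnesses}\label{sec:taut}

Let $O$ be $\{\preceq_1,S_2\}$ or $\{\preceq_1,\preceq_2,S_2\}$. A
\emph{witnessed model} is a model $\strA$ of $\varphi$ with functions
$w_1,\dots,w_m\colon A\to A$ such that $w_i(a)\neq a$ and
$\strA\models\chi_i(a,w_i(a))$ for all $a$ and $i$. For each $a$ and $i$ we
draw an \emph{arrow} $a\to w_i(a)$. Its \emph{length} is the distance between
its endpoints in the order $\preceq_1$. A witnessed model is \emph{taut} if the
total length of its arrows is maximal among witnessed models of the same size.
If $\varphi$ has a model of some size, then it has a taut one of that size.

For $X\subseteq A$, let $E(X)$ consist of the $m+2$ leftmost and the $m+2$
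rightmost elements of each $1$-type in $X$ (all of them, if there are fewer).
Put
\[
 K(X):=E(X)\cup\{w_i(w_j(e)) : e\in E(X),\ 1\leq i,j\leq m\}.
\]
Then $|K(X)|\leq\kappa:=2(m+2)(m^2+1)N_1$.

\begin{lemma}\label{lem:taut}
In a taut model, let $a\to b$ be an arrow between remote elements, and let $X$
be a set containing $b$. If ${\preceq_2}\in O$, assume also that $X$ lies
entirely below $a$ or entirely above $a$. Then $b\in K(X)$.
\end{lemma}

\begin{proof}
Suppose that $b=w_i(a)\notin K(X)$. By symmetry, let $b$ be right of $a$. As
$b\notin E(X)$, there are $m+2$ elements of $E(X)$ that have the $1$-type of
$b$ and are right of $b$. At most two of them are close to $a$, and at most
$m-1$ receive an arrow from $a$. Let $e$ be one of the others. There is no
arrow $e\to a$ either, because $e\to a\to b$ would put $b$ in $K(X)$. Give
$(a,e)$ the type $\tp(a,b)$ and set $w_i(a):=e$. This type fits: both $b$ and
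$e$ are right of $a$ and remote from it, and if ${\preceq_2}\in O$ they are on
the same vertical side of $a$. No arrow joined $a$ and $e$, so no witness is
lost. We obtain a witnessed model of greater total length, a contradiction.
\end{proof}

\section{One Order and Another Successor: Cutting and Sliding}\label{sec:nexp}

In this section $O=\{\preceq_1,S_2\}$, and we prove part~(a) of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:small}
If $\varphi$ has a model, then it has one of size $O(\kappa^2N_2)$.
\end{lemma}

\begin{proof}
Let $\strA$ be a taut model of the least possible size, and let $K:=K(A)$. By
Lemma~\ref{lem:taut}, every arrow between remote elements ends in $K$. A
\emph{gap} is a maximal $\preceq_1$-interval disjoint from $K$, and a
\emph{stretch} is a maximal $\preceq_2$-interval disjoint from $K$. There are
at most $\kappa+1$ of each. Colour every $S_2$-edge $(a,a')$ inside a stretch
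by its $2$-type and by the gap containing $a'$. It suffices to show that no
stretch repeats a colour, since then each stretch has at most
$(\kappa+1)N_2+1$ elements.

Suppose that $(a,a')$ and $(b,b')$ lie in one stretch, that $a\prec_2b$, and
that both edges have colour $(\beta,G)$. We build a smaller model.

\head{Cutting.}
Delete all $c$ with $a'\preceq_2c\preceq_2b$. This leaves a \emph{lower part}
ending in $a$ and an \emph{upper part} starting with $b'$. We will join them by
giving $(a,b')$ the type $\beta$, which contains the required $S_2$-edge and
the correct $1$-types. If $a\notin G$, then $\beta$ also agrees with
$\preceq_1$, because $a'$ and $b'$ both lie in the interval $G$.

\head{Sliding.}
If $a\in G$, we first reorder what remains of $G$. Its lower elements form one
block and its upper elements another, each in its old order. The lower block
goes on the left if and only if $a\prec_1a'$ in $\strA$. Now $\beta$ fits
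$(a,b')$.

Any other pair whose order has changed consists of a lower and an upper element
of $G$, and is remote both before and after the cut. Name it $(c,d)$, so that
$c$ is now left of $d$. Since $d\notin K$, the $m+2\geq3$ rightmost elements of
its $1$-type in $\strA$ lie right of $G$. One of them, $e$, is remote from $c$
in $\strA$. Give $(c,d)$ the type that $(c,e)$ had in $\strA$. It fits, as
$\preceq_2$ is not in the signature.

\head{Witnesses.}
The resulting structure is ordered and satisfies $\forall x\forall y\,\chi$.
Consider an old arrow from a surviving element. If its endpoints were remote,
it ends in $K$; no element of $K$ was deleted, and no pair meeting $K$ changed
its type. If its endpoints were close and both survive, they lie in the same
part and keep their type. The only other possibilities are $a\to a'$ and
$b'\to b$. These are replaced by $a\to b'$ and $b'\to a$, since $(a,b')$ now
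has the type $\beta$ of both $(a,a')$ and $(b,b')$. So we have a smaller model,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Fact~\ref{fact:scott}, then guess and check a model of the exponential
size given by Lemma~\ref{lem:small}. Hardness holds already for $\FOt$ without
distinguished symbols~\cite{Furer,GKV}.
\end{proof}

\section{A Zigzag of Configurations: The \ExpSp\ Lower Bound}\label{sec:lower}

We turn to part~(b).

\head{The machine.}
Fix a deterministic one-tape Turing machine that decides an \ExpSp-complete
language and halts on every input with its head on cell~$0$. On input $u$ it
visits only the cells $0,\dots,n-1$, where $n=2^\ell>|u|$ and $\ell$ is a fixed
polynomial in $|u|$. Configurations are words of length $n$ over an alphabet
$\Gamma$, in which the letter of the scanned cell also records the state. The
\emph{window} at position $j$ is the triple of letters at $j-1,j,j+1$, with a
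padding letter $\#\in\Gamma$ beyond the ends. There is a fixed function
$f\colon\Gamma^3\to\Gamma$ that maps the window at $j$ of each non-halting
configuration of the run to letter $j$ of the next configuration. We may assume
that $|\Gamma|$ is a power of two.

\head{The sentence.}
Using unary predicates as bits, let every element carry a \emph{column}
$C(x)\in\{0,\dots,n-1\}$, a \emph{phase} $R(x)\in\mathbb{Z}_4$, a window
$W(x)=(W_-(x),W_0(x),W_+(x))\in\Gamma^3$ and a flag $I(x)$. Define
\[
 x\sqsubset y\;:=\;x\prec_1y\land y\prec_2x,
 \qquad
 x\lhd y\;:=\;
 \begin{cases}
  x\sqsubset y&\text{if $R(x)$ is even,}\\
  y\sqsubset x&\text{if $R(x)$ is odd.}
 \end{cases}
\]
The relation $\sqsubset$ is transitive in every ordered structure. Let
$\varphi_u$ be the conjunction of the following axioms.
\begin{enumerate}\itemsep0em
\item[(A1)] Some $x$ satisfies $I(x)$ and $C(x)=0$.
\item[(A2)] For all $x$: if $I(x)$, then $W_0(x)$ is letter $C(x)$ of the
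  initial configuration; if $C(x)=0$, then $W_-(x)=\#$; and if $C(x)=n-1$, then
  $W_+(x)=\#$.
\item[(A3)] For every $x$ with $C(x)<n-1$ there is $y\lhd x$ with the same
  phase and flag such that $C(y)=C(x)+1$, $W_-(y)=W_0(x)$ and $W_0(y)=W_+(x)$.
\item[(A4)] If $C(x)=0$ and $W_0(x)$ does not record the accepting state, then
  it does not record the rejecting state, and there is $y$ with $x\lhd y$,
  $C(y)=0$ and $R(y)=R(x)+1$.
\item[(A5)] If $x\lhd y$, $C(y)=C(x)$ and $R(y)=R(x)+1$, then
  $W_0(y)=f(W(x))$.
\end{enumerate}
Equality and increment of $\ell$-bit numbers have quantifier-free definitions
of size $O(\ell^2)$, and the initial configuration is described by $|u|+1$
implications. So $\varphi_u$ is an $\FOt[\{\preceq_1,\preceq_2\}]$-sentence
with unary auxiliary predicates, computable in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,>=stealth]
 \draw[->] (-2.8,-1.6)--(8,-1.6) node[right]{$\preceq_1$};
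 \draw[->] (-2.8,-1.6)--(-2.8,6.3) node[left]{$\preceq_2$};
 \foreach \r in {0,2,4}
   \draw[line width=2pt] (\r-1,\r+1)--(\r-1.45,\r+1.45) node[above left]{$\r$};
 \foreach \r in {1,3,5}
   \draw[line width=2pt] (\r+1,\r-1)--(\r+1.45,\r-1.45) node[below right]{$\r$};
 \foreach \r/\s in {0/1,2/1,2/3,4/3,4/5}
   \draw[->,gray,shorten >=3pt,shorten <=3pt] (\r-1,\r+1)--(\s+1,\s-1);
\end{tikzpicture}
\caption{Each thick segment holds one configuration. The grey lines show
$\sqsubset$ between different configurations; it relates exactly the
consecutive ones.}
\end{figure}

\begin{lemma}\label{lem:draw}
If the machine accepts $u$, then $\varphi_u$ has a model.
\end{lemma}

\begin{proof}
Let the run consist of configurations $0,\dots,t$. The elements are the pairs
$(r,j)$ with $0\leq r\leq t$ and $0\leq j<n$. The element $(r,j)$ has column
$j$, phase $r\bmod4$ and the window at $j$ of configuration $r$; it is flagged
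if and only if $r=0$. Place it at the point
\[
 (r-h,\;r+h),\qquad\text{where }h=(-1)^r\Bigl(1+\frac{j}{2n}\Bigr),
\]
and let $\preceq_1$ and $\preceq_2$ compare the first and the second
coordinates.

Take distinct elements $(r,j)$ and $(s,k)$, with offsets $h$ and $h'$, and put
$\delta:=(-1)^r(h-h')$. They share a coordinate if and only if
$|\delta|=|r-s|$, and $(r,j)\lhd(s,k)$ holds if and only if $\delta>|r-s|$. If
$r-s$ is even, then $\delta=(j-k)/(2n)$ lies in $(-\frac12,\frac12)$. If $r-s$
is odd, then $\delta=2+(j+k)/(2n)$ lies in $[2,3)$. Hence no coordinate is
shared, both orders are linear, and
\[
 (r,j)\lhd(s,k)\quad\Longleftrightarrow\quad
 |r-s|=1\ \text{ or }\ (r=s\text{ and }j>k).
\]
Axioms (A1)--(A4) follow at once. The premise of (A5) forces $s=r+1$, as
$r-1\not\equiv r+1\pmod4$, so (A5) holds too.
\end{proof}

\begin{lemma}\label{lem:read}
If $\varphi_u$ has a model, then the machine accepts $u$.
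\end{lemma}

\begin{proof}
Starting from any $a_0$ with $C(a_0)=0$, axiom (A3) yields a \emph{row}
$a_0,\dots,a_{n-1}$. It \emph{spells} the word $W_0(a_0)\cdots W_0(a_{n-1})$,
and by (A2) and (A3), $W(a_j)$ is the window at $j$ of this word. By
(A1)--(A3), some row spells the initial configuration.

Let a row $a_0,\dots,a_{n-1}$ spell a configuration of the run that is not
accepting. By (A4) it is not rejecting either, and there is $b_0$ of column $0$
and of the next phase with $a_0\lhd b_0$. Extend $b_0$ to a row
$b_0,\dots,b_{n-1}$. If $R(a_0)$ is even, then $R(b_0)$ is odd, and so
\[
 a_{n-1}\sqsubset\dots\sqsubset a_1\sqsubset a_0\sqsubset
 b_0\sqsubset b_1\sqsubset\dots\sqsubset b_{n-1}.
\]
If $R(a_0)$ is odd, the whole chain is reversed. In both cases transitivity
gives $a_j\lhd b_j$ for all $j$. By (A5), the new row spells the next
configuration. By induction, the run never reaches a rejecting configuration.
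As the machine halts, it accepts.
\end{proof}

Lemmas~\ref{lem:draw} and~\ref{lem:read} prove Theorem~\ref{thm:main}(b).

\section{Add, Advance, Forget: The \ExpSp\ Upper Bound}\label{sec:upper}

For part~(c), we rename the orders and work with
$O=\{\preceq_1,\preceq_2,S_2\}$.

\head{The sweep.}
A \emph{fragment} is a structure satisfying $\forall x\forall y\,\chi$ in which
$\preceq_1$ and $\preceq_2$ are linear orders and every $S_2$-edge leads from
an element to the next one in $\preceq_2$. Successor edges may be missing, so
substructures of fragments are fragments. An element $a$ is \emph{served} in a
fragment if, for each $i$, the fragment contains $b\neq a$ with $\chi_i(a,b)$.

The memory of our algorithm is a fragment $\strM$ with a \emph{cursor}
$p\in M$. Elements below the cursor are called \emph{past}. A past element $c$
is \emph{flanked} by past elements $c',c''$ if all three have the same $1$-type
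and $c'\prec_1c\prec_1c''$. A \emph{sweep} starts with a one-element fragment
and makes a sequence of moves of the following kinds.
\begin{description}\itemsep0em
\item[Add.] Extend $\strM$ to a fragment with one new element, above the
  cursor.
\item[Advance.] If $p$ is served in $\strM$ and $S_2(p,q)$ holds in $\strM$,
  move the cursor to $q$.
\item[Forget.] Delete a past element that is flanked by two elements of
  $\strM$.
\end{description}
The sweep \emph{succeeds} if it ends with the cursor topmost and served in
$\strM$.

\begin{lemma}\label{lem:sound}
If some sweep succeeds, then $\varphi$ has a model.
\end{lemma}

\begin{proof}
We show that, throughout a sweep, $\strM$ is a substructure of a fragment
$\strF$ such that
\begin{enumerate}\itemsep0em
\item[(I1)] every past element of $\strF$ is served in $\strF$ and has an
  outgoing $S_2$-edge;
\item[(I2)] every element of $F\setminus M$ is past and is flanked by two
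  elements of $M$.
\end{enumerate}
This proves the lemma. Indeed, at the end of a successful sweep the cursor is
served and, by (I2), topmost in $\strF$. By (I1), $\strF$ is then a model of
$\varphi$.

Initially take $\strF=\strM$. After \textbf{Advance} keep $\strF$: the only new
past element is the old cursor, which satisfies (I1). After \textbf{Forget}
keep $\strF$ as well. If the deleted element $c$ was the left or right flank of
another element, then the left or right flank of $c$, respectively, takes its
place.

Suppose that \textbf{Add} extends $\strM$ to $\strM'$ by an element $b$, which
we take to be outside $F$. Insert $b$ into both orders of $\strF$ consistently
with $\strM'$, and take its $1$-type and its $2$-types with elements of $M$
from $\strM'$. Now let $c\in F\setminus M$. One of its flanks, say $c^*\in M$,
lies on the same horizontal side of $b$ as $c$: the left flank if $c\prec_1b$,
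and the right flank otherwise. Give $(c,b)$ the type of $(c^*,b)$ in $\strM'$.
This type agrees with the $1$-types and with $\preceq_1$. As $c$ and $c^*$ are
below the cursor and $b$ is above it, the type also agrees with $\preceq_2$ and
contains no $S_2$-edge.

The resulting structure coincides with $\strF$ up to the cursor and with
$\strM'$ from the cursor upwards, and no $S_2$-edge jumps over the cursor. So
it is a fragment. It extends both $\strF$ and $\strM'$, and (I1) and (I2)
persist.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ has a model, then some sweep succeeds without ever storing more
than $L:=2\kappa+2N_1+m+3$ elements.
\end{lemma}

\begin{proof}
Take a taut model with elements $a_1\prec_2\dots\prec_2a_k$. The memory will
always be a substructure of it, initially with the single element $a_1$. In
round $i=1,\dots,k$ the cursor is $a_i$. Put $X:=\{a_1,\dots,a_{i-1}\}$ and
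$Y:=\{a_i,\dots,a_k\}$, and proceed as follows.
\begin{enumerate}\itemsep0em
\item As long as possible, forget a flanked element that receives no arrow from
  $Y$.
\item Add $a_{i+1}$ (if $i<k$) and all $w_j(a_i)$ above $a_i$, unless they are
  already stored.
\item If $i<k$, advance to $a_{i+1}$.
\end{enumerate}
A witness $w_j(a_i)$ below $a_i$ was once the cursor, and step~1 has spared it
ever since. So $a_i$ is served after step~2, and the sweep succeeds.

We count the elements other than $a_i$ that are stored after step~1. One above
the cursor was added because it receives an arrow from $X$. The endpoints of
this arrow are remote, since $a_i$ lies between them, so the element is in
$K(Y)$ by Lemma~\ref{lem:taut}. A past element that receives an arrow from $Y$
is $a_{i-1}$ or, by the same lemma, lies in $K(X)$. Any other past element is
not flanked, so it is the leftmost or the rightmost of its $1$-type among the
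stored past elements. Including $a_i$, this makes at most $2\kappa+2N_1+2$
elements, and step~2 adds at most $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Apply Fact~\ref{fact:scott} and guess a successful sweep move by move, storing
at most $L$ elements. This is correct by Lemmas~\ref{lem:sound}
and~\ref{lem:complete}. The memory can be written down, and each move checked,
in space polynomial in $L$ and $|\varphi|$, and $L=2^{O(|\varphi|)}$. By
Savitch's theorem~\cite{Sav}, nondeterministic exponential space equals \ExpSp.
\end{proof}

\section{Conclusions}

We have reproved the three complexity bounds of~\cite{BKS}. Auxiliary binary
predicates matter because two elements may make conflicting demands on the pair
they form. In both upper bounds, Lemma~\ref{lem:taut} alone deals with such
conflicts, through the observation that $e\to a\to b$ places $b$ two arrows
away from an extremal element.

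The consequences drawn in~\cite{BKS} carry over unchanged. Parts (b) and~(c)
make two linear orders \ExpSp-complete, with or without one successor. Adding
the axiom $\forall x\forall y\,(S_2(x,y)\to x\preceq_1y)$ in part~(a) covers
one order with its own successor. This last case is the only satisfiability
bound needed for their application to order-invariance and
order-successor-invariance~\cite[\S4]{BKS}.

\begin{thebibliography}{99}\small\itemsep0em
\bibitem{BG} B.~Bednarczyk and J.~Grange. About the expressive power and
  complexity of order-invariance with two variables. \emph{Logical Methods in
  Computer Science} 21(1:30), 2025.
\bibitem{BKS} B.~J. Bednarczyk, D.~Kojelis and K.~Szyma\'nski. Two variables
  and two-dimensional structures. arXiv:2610.20937, 2026.
\bibitem{EVW} K.~Etessami, M.~Y. Vardi and T.~Wilke. First-order logic with two
  variables and unary temporal logic. \emph{Information and Computation}
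  179(2), 2002.
\bibitem{Furer} M.~F\"urer. The computational complexity of the unconstrained
  limited domino problem (with implications for logical decision problems). In
  \emph{Logic and Machines}, LNCS 171, 1984.
\bibitem{GKV} E.~Gr\"adel, P.~G. Kolaitis and M.~Y. Vardi. On the decision
  problem for two-variable first-order logic. \emph{Bulletin of Symbolic Logic}
  3(1), 1997.
\bibitem{JMW} A.~Je\.z, J.~Michaliszyn and P.~Witkowski. Finite satisfiability
  of two-variable logic with arbitrarily many successors. arXiv:2610.19943,
  2026.
\bibitem{Kie} E.~Kiero\'nski. The two-variable guarded fragment with transitive
  guards is 2EXPTIME-hard. In \emph{FoSSaCS}, 2003.
\bibitem{Otto} M.~Otto. Two variable first-order logic over ordered domains.
  \emph{Journal of Symbolic Logic} 66(2), 2001.
\bibitem{PH} I.~Pratt-Hartmann. \emph{Fragments of First-Order Logic}. Oxford
  University Press, 2023.
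\bibitem{Sav} W.~J. Savitch. Relationships between nondeterministic and
  deterministic tape complexities. \emph{Journal of Computer and System
  Sciences} 4(2), 1970.
\bibitem{SZ} T.~Schwentick and T.~Zeume. Two-variable logic with two order
  relations. \emph{Logical Methods in Computer Science} 8(1:15), 2012.
\bibitem{TZ} S.~Toru\'nczyk and T.~Zeume. Register automata with extrema
  constraints, and an application to two-variable logic. \emph{Logical Methods
  in Computer Science} 18(1:42), 2022.
\bibitem{ZH} T.~Zeume and F.~Harwath. Order-invariance of two-variable logic is
  decidable. In \emph{LICS}, 2016.
\end{thebibliography}

\end{document}
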